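\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rawexample}[theorem]{Example}
\newtheorem{rawremark}[theorem]{Remark}
\newenvironment{example}{\begin{rawexample}}{\hfill$\Diamond$\end{rawexample}}
\newenvironment{remark}{\begin{rawremark}}{\hfill$\Diamond$\end{rawremark}}
\numberwithin{equation}{section}

\newcommand\bK{\mathbb K}
\newcommand\bN{\mathbb N}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cT{\mathcal T}
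\newcommand\Hom{\textnormal{\textsc{Hom}}}
\newcommand\End{\textnormal{\textsc{End}}}
\newcommand\Vect{\textnormal{\textsc{Vect}}}
\newcommand\op{\mathrm{op}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}

\title{Short proofs of dualizability and reflexivity for comodule categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandenburg, Chirvasitu and Johnson-Freyd proved that the category of comodules over a coalgebra is dualizable exactly when it has enough projectives, and that it is reflexive when the coalgebra has countable dimension. We give short direct proofs of both statements. For the first, we lift an element along a surjection and then minimize a dimension. For the second, we pass to right adjoints and use the exactness of products of vector spaces. The second argument needs no countability and shows that every locally finitely presentable linear category over a field is reflexive.
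\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bK$ is a field, and categories and functors are $\bK$-linear. Given locally presentable categories $\cC$ and $\cD$, we write $\Hom(\cC,\cD)$ for the category of cocontinuous functors between them and $\cC\boxtimes\cD$ for their tensor product. The \emph{dual} of $\cC$ is $\cC^*=\Hom(\cC,\Vect)$. As for vector spaces, there are two canonical comparison functors:
\begin{align*}
 \kappa&:\cC\boxtimes\cC^*\to\End(\cC), & \kappa(V\boxtimes F)&=F(-)\otimes V,\\
 \ev&:\cC\to\cC^{**}, & \ev_X(F)&=F(X).
\end{align*}

\begin{definition}
The category $\cC$ is \emph{dualizable} if $\kappa$ is an equivalence, and \emph{reflexive} if $\ev$ is an equivalence.
\end{definition}

The two principal results of Brandenburg, Chirvasitu and Johnson-Freyd \cite{BCJF} concern the category $\cM^C$ of right comodules over a coalgebra $C$. The first is:

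\begin{theorem}[{\cite[Theorem 1.3]{BCJF}}]\label{thm.dual}
For every coalgebra $C$ over $\bK$, the category $\cM^C$ is dualizable if and only if it has enough projectives.
\end{theorem}

The original proof presents $\cM^C$ as a $2$-colimit of module categories over finite-dimensional algebras and uses this to describe the essential image of $\kappa$. It then applies Lin's theory of semiperfect coalgebras \cite{Lin} in both directions. There is now a second route. Stefanich \cite[Corollary 3.1.19]{Ste} showed that dualizable categories have exact products, and Kanda \cite{Kan} completed this to a characterization of dualizability. The results of Martini, Parra, Saor\'in and Virili \cite{MPSV} lead from exact products in $\cM^C$, through flat generators, to enough projectives.

The proof in Section~\ref{sec.dual} uses none of these results. The only fact it needs about coalgebras is that comodules are unions of finite-dimensional ones. From \cite{BCJF} we keep the idea of testing a natural transformation into the identity functor against surjections. We use it to construct projectives directly. The intermediate objects are Grothendieck's projective effacements \cite[p.~137]{Gro}, and the minimality argument is adapted from the classical construction of projective covers in finite length. The converse direction is the standard dual basis computation, as in \cite[Lemma 3.5]{BCJF}, and we write it out.

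The second result of \cite{BCJF} is that $\cM^C$ is reflexive when $C$ has countable dimension. Its authors leave open whether this restriction is necessary. In Section~\ref{sec.refl} we prove a more general statement, which to our knowledge is new:

\begin{theorem}\label{thm.refl}
Every locally finitely presentable $\bK$-linear category is reflexive.
\end{theorem}

\begin{corollary}\label{cor.refl}
The category $\cM^C$ is reflexive for every coalgebra $C$, of any dimension.
\end{corollary}

\begin{proof}
It is locally finitely presentable, by Example~\ref{eg.comod}.
\end{proof}

In \cite{BCJF}, countability is used to present each object of $\cC^*$ by copies of the forgetful functor. Our proof of Theorem~\ref{thm.refl} needs no such presentation. It rests on Watts' theorem \cite{Wat} that continuous functors on a module category are representable.

The countable case is deduced in \cite{BCJF} from a theorem on towers of arbitrary algebras, which is not a special case of Theorem~\ref{thm.refl}. For completeness we end with a shortened form of the original proof of that theorem; nothing else here depends on it. We do not revisit the results of \cite{BCJF} on schemes, stacks and tensoriality.

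\section{Recollections on locally presentable categories}\label{sec.recall}

This section fixes the standard facts that we use. General references are \cite{AR,Kel,Kel2}, and \cite[Section 2]{CJF} for $\Hom$ and $\boxtimes$. Morphism spaces are written $\hom$.

A cocontinuous functor between locally presentable categories has a right adjoint. The category $\Hom(\cC,\cD)$ is again locally presentable, and its colimits are computed pointwise. For a vector space $W$ and an object $X$, the copower $W\otimes X$ is a direct sum of $\dim W$ copies of $X$, and cocontinuous functors preserve it.

The tensor product is defined by a universal property. For every cocomplete $\cE$, restriction to the pure tensors $X\boxtimes Y$ is an equivalence from cocontinuous functors $\cC\boxtimes\cD\to\cE$ to functors $\cC\times\cD\to\cE$ that are linear and cocontinuous in each variable.

\begin{lemma}\label{lem.pure}
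A class $\cT$ of objects of $\cC\boxtimes\cD$ that contains the pure tensors and is closed under colimits contains every object.
\end{lemma}

\begin{proof}
View $\cT$ as a full subcategory. The universal property gives a cocontinuous functor $\cC\boxtimes\cD\to\cT$ fixing the pure tensors. Its composite with the inclusion is therefore isomorphic to the identity.
\end{proof}

Let $\Gamma\subseteq\cC$ be a small full subcategory and $G$ a functor from $\cC$ to a cocomplete category. Evaluation defines a map
\begin{equation}\label{eq.yoneda}
 \int^{P\in\Gamma}\hom(P,X)\otimes G(P)\longrightarrow G(X),
\end{equation}
natural in $X$ and $G$. By the Yoneda lemma it is invertible when $X\in\Gamma$.

An object $N$ is \emph{compact} if $\hom(N,-)$ preserves filtered colimits. A cocomplete category is \emph{locally finitely presentable} if it has a set of compact objects from which every object is obtained as a filtered colimit. The next statement is Gabriel--Ulmer duality, and is needed only in Section~\ref{sec.refl}.

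\begin{proposition}[{\cite[1.45, 1.46]{AR}; \cite{Kel2} for the linear version}]\label{pr.GU}
Let $\cC$ be locally finitely presentable and $\cA$ a skeleton of its compact objects. Then $\cA$ is small and finitely cocomplete, and:
\begin{enumerate}
 \item $X\mapsto\hom(-,X)$ is an equivalence from $\cC$ to the category of left exact functors $\cA^{\op}\to\Vect$;
 \item restriction is an equivalence from $\cC^*$ to the category of right exact functors $\cA\to\Vect$.\qed
\end{enumerate}
\end{proposition}

\begin{example}\label{eg.comod}
The category $\cM^C$ is abelian, with kernels and colimits computed on underlying vector spaces. Every comodule is the directed union of its finite-dimensional subcomodules \cite[Theorem 2.1.3]{Swe}. A finite-dimensional comodule $N$ is compact, since $\hom(N,X)$ is the equalizer of two natural maps $\hom_\bK(N,X)\rightrightarrows\hom_\bK(N,X\otimes C)$. Hence $\cM^C$ is locally finitely presentable.
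\end{example}

\section{Dualizability}\label{sec.dual}

Here we prove Theorem~\ref{thm.dual}, writing $\cC=\cM^C$. One lemma serves for both implications.

\begin{definition}
A comodule map $V\to X$ is \emph{liftable} if it factors through every surjection of comodules $T\twoheadrightarrow X$.
\end{definition}

\begin{lemma}\label{lem.min}
Suppose that every comodule is the target of a liftable surjection. Then every comodule is a quotient of a direct sum of finite-dimensional projectives.
\end{lemma}

\begin{proof}
By Example~\ref{eg.comod} it suffices to treat a finite-dimensional comodule $X$. Take a liftable surjection $V\to X$. Some finite-dimensional subcomodule of $V$ maps onto $X$; let $P$ be one of least dimension. The restriction $p:P\to X$ is still liftable.

Given a surjection $q:T\to P$, lift $p$ through $pq$ to obtain $s:P\to T$ with $pqs=p$. Then $qs(P)\subseteq P$ maps onto $X$, so $qs(P)=P$ by minimality. As $P$ is finite-dimensional, $qs$ is invertible, and so $q$ splits. Thus $P$ is projective.
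\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dual}]
\textbf{Step 1: Dualizability gives enough projectives.}

Consider the objects of $\End(\cC)$ that are pointwise quotients of direct sums of functors $F(-)\otimes V$, with $F\in\cC^*$ and $V\in\cC$. This class is closed under direct sums and quotients, hence under colimits. By Lemma~\ref{lem.pure} it contains the essential image of $\kappa$. So if $\cC$ is dualizable, there is a pointwise surjection
\[
 \theta:\bigoplus_i F_i(-)\otimes V_i\longrightarrow\id_\cC .
\]
For a comodule $X$ and an element $x\in F_i(X)$, the comodule map
\[
 V_i\to X,\qquad v\mapsto\theta_X(x\otimes v)
\]
is liftable. Indeed, if $T\to X$ is onto, then so is $F_i(T)\to F_i(X)$. Choose a preimage $t$ of $x$; by naturality, $v\mapsto\theta_T(t\otimes v)$ is a lift. Summing these maps over all pairs $(i,x)$ gives a liftable surjection onto $X$. By Lemma~\ref{lem.min}, $\cC$ has enough projectives.

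\textbf{Step 2: Enough projectives give dualizability.}

A surjection from a projective is liftable, so Lemma~\ref{lem.min} applies again. Thus every comodule is the cokernel of a map between direct sums of objects of $\Gamma$, a skeleton of the finite-dimensional projectives. For $P\in\Gamma$ the functor $h^P=\hom(P,-)$ is exact and preserves direct sums, so $h^P\in\cC^*$. If $G$ is cocontinuous, both sides of \eqref{eq.yoneda} are therefore cocontinuous in $X$. They agree on $\Gamma$, so
\begin{equation}\label{eq.basis}
 \int^{P\in\Gamma}h^P(-)\otimes G(P)\;\cong\;G,
\end{equation}
naturally in $G$. Define a cocontinuous functor
\[
 \lambda:\End(\cC)\to\cC\boxtimes\cC^*,\qquad\lambda(E)=\int^{P\in\Gamma}E(P)\boxtimes h^P .
\]
Taking $G=E$ in \eqref{eq.basis} gives $\kappa\lambda(E)\cong E$. Taking $G=F\in\cC^*$ gives
\[
 \lambda\kappa(V\boxtimes F)=\int^{P}\bigl(F(P)\otimes V\bigr)\boxtimes h^P\;\cong\;V\boxtimes\int^{P}F(P)\otimes h^P\;\cong\;V\boxtimes F,
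\]
naturally in $V$ and $F$. By the universal property of $\boxtimes$, we get $\lambda\kappa\cong\id$. Hence $\kappa$ is an equivalence.
\end{proof}

\section{Reflexivity}\label{sec.refl}

We now prove Theorem~\ref{thm.refl}. The plan is to classify the objects of $\cC^{**}$ through their right adjoints $\Vect\to\cC^*$. We use Watts' theorem \cite{Wat} in the following form: \emph{a linear functor $\Vect\to\Vect$ that preserves products is isomorphic to $\hom_\bK(Y,-)$ for some vector space $Y$.} Such a functor also preserves kernels, because exact sequences of vector spaces split. The statement is thus a case of the special adjoint functor theorem, $\bK$ being a cogenerator of $\Vect$.

\begin{proof}[Proof of Theorem~\ref{thm.refl}]
Let $\cA$ be as in Proposition~\ref{pr.GU}, and identify $\cC^*$ with the category of right exact functors $\cA\to\Vect$.

\textbf{Step 1: The right adjoint of $\ev_X$.}

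For $X\in\cC$ and $W\in\Vect$, define a functor $R_X(W):\cA\to\Vect$ by
\[
 R_X(W)(N)=\hom_\bK\bigl(\hom(N,X),W\bigr).
\]
It is right exact because $\hom_\bK(-,W)$ is exact. For $\Gamma=\cA$ and $G=F\in\cC^*$, both sides of \eqref{eq.yoneda} preserve filtered colimits in $X$, so that map is invertible for every $X$. Applying $\hom_\bK(-,W)$ to it yields
\[
 \hom_\bK\bigl(F(X),W\bigr)\;\cong\;\hom_{\cC^*}\bigl(F,R_X(W)\bigr),
\]
naturally in $F$, $W$ and $X$. So $R_X$ is right adjoint to $\ev_X$.

\textbf{Step 2: The functor $\ev$ is fully faithful.}

Transformations $\ev_X\to\ev_{X'}$ correspond to transformations $R_{X'}\to R_X$ of right adjoints. By the Yoneda lemma in the variable $W$, these correspond to transformations $\hom(-,X)\to\hom(-,X')$ of functors on $\cA^{\op}$. By Proposition~\ref{pr.GU}(1), those are the morphisms $X\to X'$. Naturality in $X$ in Step~1 shows that this bijection is the one induced by $\ev$.

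\textbf{Step 3: The functor $\ev$ is essentially surjective.}

Let $\Phi\in\cC^{**}$ have right adjoint $R:\Vect\to\cC^*$. Products of vector spaces are exact, so a pointwise product of right exact functors on $\cA$ is right exact. Thus products in $\cC^*$ are computed pointwise on $\cA$. Consequently $W\mapsto R(W)(N)$ preserves products for each $N\in\cA$, and Watts' theorem gives
\[
 R(W)(N)\;\cong\;\hom_\bK\bigl(Y(N),W\bigr).
\]
By the Yoneda lemma, the spaces $Y(N)$ form a functor $Y:\cA^{\op}\to\Vect$ for which this isomorphism is natural in $N$. Its linear dual $R(\bK)$ is right exact, so $Y$ is left exact. By Proposition~\ref{pr.GU}(1), $Y\cong\hom(-,X)$ for some $X\in\cC$. Then $R\cong R_X$, and hence $\Phi\cong\ev_X$.
\end{proof}

\begin{remark}
Theorem~\ref{thm.refl} also applies to quasi-coherent sheaves on a quasi-compact and quasi-separated $\bK$-scheme. For a projective variety of positive dimension, this category is therefore reflexive, although it is not dualizable \cite[Theorem 1.4]{BCJF}.
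\end{remark}

It remains to treat towers. The strategy here, including the argument with $\omega^{\oplus\bN}$, is that of \cite[Section 4]{BCJF}. We shorten it by working with functors in place of $2$-limits of module categories.

\begin{proposition}[{\cite[Theorem 1.6]{BCJF}}]
Let $\widehat A$ be the limit of a tower of algebras $\cdots\twoheadrightarrow A_1\twoheadrightarrow A_0$, and put $I_n=\ker(\widehat A\to A_n)$. Let $\cC$ be the category of right $\widehat A$-modules in which each element is killed by some $I_n$. Then for every algebra $B$, with category of right modules $\cM_B$, the canonical functor $\cC\boxtimes\cM_B\to\Hom(\cC^*,\cM_B)$ is an equivalence.
\end{proposition}

\begin{proof}
The source is the category of right $B$-module objects in $\cC$ \cite[Theorem 4.8.4.6]{Lur}. The target is the category of such objects in $\cC^{**}$, and the functor is induced by $\ev$. So we may take $B=\bK$.

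The forgetful functor $\omega\in\cC^*$ is $\varinjlim\hom(A_n,-)$. Hence $\hom(\omega,G)=\varprojlim G(A_n)$ for every functor $G:\cC\to\Vect$. In particular, the endomorphisms of $\omega$ are the right multiplications by elements of $\widehat A$, and $\Phi(\omega)$ is a right $\widehat A$-module for each $\Phi\in\cC^{**}$. This module lies in $\cC$. Otherwise there are $x\in\Phi(\omega)$ and $a_n\in I_n$ with $xa_n\ne0$ for all $n$. Applying $\Phi$ to $(a_n):\omega\to\omega^{\oplus\bN}$ then sends $x$ to an element of a direct sum with infinitely many nonzero components. Since $\ev_X(\omega)=X$, it now suffices to show that $\Phi\mapsto\Phi(\omega)$ is fully faithful.

If $G$ preserves direct sums and surjections, then $\omega^{\oplus\hom(\omega,G)}\to G$ is pointwise onto. This is because every object of $\cC$ is a quotient of a direct sum of $A_n$'s, and $\varprojlim G(A_m)\to G(A_n)$ is onto. Apply this first to $F\in\cC^*$, with $S=\hom(\omega,F)$. The pointwise kernel $G$ of $\omega^{\oplus S}\to F$ preserves direct sums. It also preserves any surjection $X\to X/X'$: lift an element of $G(X/X')$ to $X^{\oplus S}$, note that its image in $F(X)$ comes from $F(X')$ and hence from $X'^{\oplus S}$, and subtract. We thus get an exact sequence
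\[
 \omega^{\oplus T}\longrightarrow\omega^{\oplus S}\longrightarrow F\longrightarrow0 .
\]
A module map $\phi:\Phi(\omega)\to\Psi(\omega)$ commutes with the matrix entries of the first arrow. So it descends to a map $\phi_F:\Phi(F)\to\Psi(F)$ with $\phi_F\Phi(u)=\Psi(u)\phi$ for all $u\in S$. The images of the $\Phi(u)$ span $\Phi(F)$. These equations therefore make $(\phi_F)$ the unique natural transformation with $\phi_\omega=\phi$.
\end{proof}

\end{document}
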